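\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont,enumerate}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{\textsc{\Large\textbf{Equilibrium Dynamics of Infinitely Many\\ Point Vortices of Arbitrary Signs}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize We study point vortices scattered over the whole plane according to a Poisson process. Their strengths may have both signs, be unbounded, and accumulate at zero, in which case the vortices are dense. The Biot-Savart series of such a configuration diverges, so only relative velocities can be defined. We find the necessary and sufficient condition on the distribution of strengths for relative velocities to exist at the initial time. We then prove that this same condition gives a global dynamics which has no collisions and preserves the Poisson law. As a first application, we construct stationary self-similar flows with any scaling exponent in $]0,1[$. In the last Section, we show that every L\'evy white noise on the torus or on a smooth bounded simply connected domain is preserved by a weak solution of the Euler equations.}

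\paragraph*{\small Mathematics Subject Classification:}{\footnotesize 76B47 (primary); 35Q31, 60G55, 82C22 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize point vortices, infinite particle systems, Poisson process, L\'evy noise, Euler equations.}

{\footnotesize\tableofcontents}

\section{Introduction}

This article deals with the motion of infinitely many point vortices in a plane ideal fluid. Vortices with positions $X_i \in \R^2$ and strengths $\gamma_i \neq 0$ (the circulations are $2\pi\gamma_i$) obey the Helmholtz-Kirchhoff equations
\begin{equation}\label{eq:HK}
\dot X_i = \sum_{j \neq i} \gamma_j K(X_i - X_j), \qquad K(x) = \frac{x^\perp}{|x|^2}.
\end{equation}
For finitely many vortices, this system preserves the Lebesgue measure. It is therefore natural to expect that independent, uniformly distributed vortices remain so when they fill the plane.

\medskip

To give a meaning to this statement, fix a nonzero measure $\nu$ on $\R \setminus \{0\}$ with $\int \min(1,\gamma^2) \dd\nu < +\infty$, and let
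\begin{equation*}
\Pi = \sum_i \delta_{(x_i,\gamma_i)} \quad \text{be a Poisson process with intensity} \quad \lambda = {\rm d}x \otimes \nu.
\end{equation*}
The basic example is the neutral gas $\nu = \delta_1 + \delta_{-1}$. If $\nu$ has infinite mass, then every open set contains infinitely many vortices.

\medskip

Several things may go wrong. The series \eqref{eq:HK} diverges at infinity. Vortices of different signs can collapse in finite time (see \cite{MP}), and a close pair of opposite vortices moves arbitrarily fast. The energy has no sign, so it rules out neither phenomenon. Lastly, if the strengths are unbounded, a remote vortex may dominate the flow near the origin.

We thus ask the following questions. \textsl{For which $\nu$ do the equations make sense at the initial time? When they do, is there a global solution, and does it preserve the Poisson law?}

\subsection{Role of the Reference Frame}

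Since $K$ is not square integrable at infinity, the series \eqref{eq:HK} diverges even for the neutral gas. However, distant vortices induce nearly the same velocity at all points of a bounded set. The divergent part of the series is therefore a uniform flow, and it disappears in a suitable accelerated frame. We choose the frame of a fluid particle. If $Z(t)$ is its position, then $x_i = X_i - Z$ formally satisfies
\begin{equation}\label{eq:frame}
\dot x_i = u(x_i), \qquad u(x) = \sum_j \gamma_j \big( K(x - x_j) - K(-x_j) \big),
\end{equation}
with the convention $K(0) = 0$.

\medskip

We sum this series as a principal value. Let $B_r$ be the open disc of radius $r$ centered at the origin, and fix a smooth radial function $\chi$ with $\one_{B_1} \leq \chi \leq \one_{B_2}$. For $0 < r \leq R$, set
\begin{equation*}
K_{r,R}(x) = K(x) \big( \chi(x/R) - \chi(x/r) \big).
\end{equation*}
With $J_m = \{ |\gamma| > 1/m \}$, we define the finite sums
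\begin{equation}\label{eq:um}
u_m[\Pi](x) = \sum_{\gamma_j \in J_m} \gamma_j \big( K_{1/m,m}(x - x_j) - K_{1/m,m}(-x_j) \big).
\end{equation}
The kernels $K_{r,R}$ have zero integral. Hence, if the mean vorticity is not zero, \eqref{eq:um} discards the corresponding rigid rotation, as a neutralizing background would.

\begin{defi}\label{d:flow}
A \textsl{Poisson flow} is a random family of strengths $\gamma_i$ and paths $x_i : \R \to \R^2$, $i \geq 1$, with the following properties.
\begin{enumerate}[(a)]
\item Almost surely, the paths are locally absolutely continuous, and at every time the points $x_i(t)$ are distinct and nonzero.
\item The process $\Pi_t = \sum_i \delta_{(x_i(t),\gamma_i)}$ is stationary in time, and each $\Pi_t$ is a Poisson process with intensity $\lambda$.
\item For every $i$ and every $T > 0$,
\begin{equation*}
\int_{-T}^T \big| \dot x_i(t) - u_m[\Pi_t](x_i(t)) \big| \dd t \longrightarrow 0 \qquad \text{in probability as } m \to +\infty.
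\end{equation*}
\end{enumerate}
\end{defi}

\subsection{Previous Results}\label{ss:previous}

A first group of results concerns finitely many vortices. D\"urr and Pulvirenti \cite{DP} used the invariance of the Lebesgue measure to show that collisions have probability zero in a bounded geometry. This yields a flow for Poisson configurations on the torus when $\nu$ is finite, see Albeverio and Ferrario \cite{AF}.

\medskip

A second group concerns the Euler equations with random vorticity. On the torus, Albeverio and Cruzeiro \cite{AC} constructed stationary solutions whose vorticity is a Gaussian white noise, and Flandoli \cite{Fl} obtained such solutions as limits of point vortices. Grotto and Peccati \cite{GP} placed the Gaussian and Poisson cases in the common framework of completely random measures, or L\'evy noises, and proved that these are \textsl{infinitesimally} invariant. They left open the existence of the dynamics for a general $\nu$. On the whole plane, Iyer, Lopes Filho and Nussenzveig Lopes \cite{ILN} proved almost sure global well-posedness for a class of bounded, non-decaying random vorticities. For identical vortices at a fixed time, series like \eqref{eq:frame} are studied by Sodin, Wennman and Yakir \cite{SWY}.

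\medskip

Finally, the use of an invariant measure to build the dynamics of infinitely many particles goes back to Lanford \cite{La} and to Marchioro, Pellegrinotti and Presutti \cite{MPP}. We follow their principle, which is to bound time integrals by averages at a fixed time. In those works the interaction has short range and the velocities are Maxwellian. Here absolute velocities do not exist, and relative ones need not have a first moment. The role of accelerated frames for fluids without decay at infinity is described by Kukavica \cite{Ku}, and Cobb \cite{Co} detects the choice of frame with a low frequency cut-off. We use a cut-off of this kind to separate the uniform part of the flow from the rest.

\subsection{Main Result}

Let us explain the idea of the proof. Write $\omega = \sum \gamma_j \delta_{x_j}$, fix a large length $\ell$, and split the truncated velocity as
\begin{equation}\label{eq:split}
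K_{r,R} * \omega = K_{r,\ell} * \omega + K_{\ell,R} * \omega.
\end{equation}
The first term has size $o(\ell)$. We estimate it along the path of a vortex by using the invariance of the Poisson law \textsl{as seen from that vortex}. The second term diverges with $R$, but its gradient on $B_{2\ell}$ is $o(1)$. We estimate this gradient by using the invariance of the Poisson law \textsl{as seen from the origin}. Together, these bounds keep a given vortex inside $B_\ell$. The gradient bound fails when a strong vortex comes within distance $|\gamma|^{1/2}$ of the origin, so we must also show that this is unlikely to happen in a bounded time. We obtain the following statement.

\begin{thm}\label{t:main}
The following assertions are equivalent:
\begin{enumerate}[(i)]
\item the measure $\nu$ satisfies
\begin{equation}\label{eq:cond}
\int_{|\gamma| \leq 1} \gamma^2 \log \frac{e}{|\gamma|} \dd\nu + \int_{|\gamma| > 1} |\gamma| \dd\nu < +\infty,
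\end{equation}
\item for some $x \neq 0$, the random vectors $u_m[\Pi](x)$ have a tight subsequence,
\item there exists a Poisson flow.
\end{enumerate}
\end{thm}

Assertion \textit{(ii)} is a minimal requirement for \eqref{eq:frame} to have a meaning at $t = 0$. The theorem says that nothing more is needed to solve the equations for all times.

\begin{rmk}
Along a subsequence of the integers $m$, the convergence in Definition \ref{d:flow} holds almost surely for all $i$ and $T$. By conditioning on $\Pi_0$, we see that under \eqref{eq:cond} almost every Poisson configuration is the initial datum of a global solution of \eqref{eq:frame} without collisions.
\end{rmk}

\begin{rmk}
We do not prove uniqueness. As in \cite{AC} and \cite{Fl}, our solution is a stationary process, and we do not know whether $\Pi_t$ is a function of $\Pi_0$.
\end{rmk}

Compared with the results of Subsection \ref{ss:previous}, Theorem \ref{t:main} allows an infinite volume, both signs and an infinite measure $\nu$ at the same time. Section \ref{s:stable} deduces from its proof the existence of self-similar flows. In Section \ref{s:Euler}, we construct stationary Euler solutions for all L\'evy noises in bounded geometries. On the torus, this answers the existence question of \cite{GP} in the sense of stationary processes.

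\section{Preliminary Estimates}\label{s:prelim}

Throughout Sections \ref{s:prelim} and \ref{s:approx}, we assume \eqref{eq:cond}. Constants $C$ depend only on $\chi$ and $\nu$. Define $h(s) = s\log(e/s)$ for $0 < s \leq 1$ and $h(s) = 1$ for $s \geq 1$. For $\ell \geq 1$, set
\begin{equation*}
\epsilon(\ell) = \int |\gamma| \, h\big( |\gamma|/\ell^2 \big) \dd\nu, \qquad \eta(\ell) = \epsilon(\ell)^{1/2} + \epsilon(\ell).
\end{equation*}
Condition \eqref{eq:cond} means that $\epsilon(1) < +\infty$. Since $h$ is nondecreasing, dominated convergence shows that $\eta(\ell)$ decreases to zero as $\ell \to +\infty$.

The kernel $K_{r,R}$ is smooth, odd, divergence-free, orthogonal to $x$ and supported in $\{ r \leq |x| \leq 2R \}$. It satisfies
\begin{equation}\label{eq:kernel}
|K_{r,R}(x)| \leq |x|^{-1}, \qquad |\nabla^k K_{r,R}(x)| \leq C_k (r + |x|)^{-k-1}.
\end{equation}

\subsection{Poisson Sums}

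In this Section, $\Pi$ is a Poisson process whose intensity $\lambda'$ is the restriction of $\lambda$ to $\{ \gamma_- < |\gamma| \leq \gamma_+ \}$, where $0 < \gamma_- < \gamma_+ < +\infty$. No estimate will depend on $\gamma_\pm$. We write $\omega = \sum \gamma_j \delta_{x_j}$ and
\begin{equation*}
u_{r,R}[\Pi](x) = K_{r,R} * \omega(x) - K_{r,R} * \omega(0).
\end{equation*}

We use the following standard facts, for which we refer to \cite{LP}. The sum $\int f \dd\Pi$ has mean $\int f \dd\lambda'$, variance $\int |f|^2 \dd\lambda'$ and characteristic function $\exp \int (e^{i\xi \cdot f} - 1) \dd\lambda'$. Moreover, for $F \geq 0$, the Mecke formula holds:
\begin{equation*}
\E \sum_{z \in \Pi} F(z, \Pi - \delta_z) = \int \E F(z,\Pi) \dd\lambda'(z).
\end{equation*}
The same formula holds for sums over pairs of distinct points, with a double integral on the right.

\begin{lemma}\label{l:L1}
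Let $\theta(s) = \min(s^2, s)$. If $f \in L^1(\lambda')$ has zero integral, then
\begin{equation*}
\E \Big| \int f \dd\Pi \Big| \leq I^{1/2} + 2I, \qquad \text{where } I = \int \theta(|f|) \dd\lambda'.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\int f \dd\Pi = \int f \dd(\Pi - \lambda')$. Bound the contribution of $\{|f| \leq 1\}$ by its standard deviation, and that of $\{|f| > 1\}$ by the triangle inequality.
\end{proof}

\subsection{The Two Parts of the Velocity}

We begin with the first term of \eqref{eq:split}.

\begin{lemma}\label{l:short}
For $0 < r \leq 1 \leq \ell$ and $x \in \R^2$, we have $\E |K_{r,\ell} * \omega(x)| \leq C \ell \, \eta(\ell)$.
\end{lemma}

\begin{proof}
Splitting the integral at $|y| = |\gamma|/\ell$ gives
\begin{equation}\label{eq:theta}
\int_{|y| \leq 2\ell} \theta\Big( \frac{|\gamma|}{\ell |y|} \Big) \dd y \leq C |\gamma| \, h\big( |\gamma|/\ell^2 \big).
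\end{equation}
It remains to apply Lemma \ref{l:L1} to $f(y,\gamma) = \ell^{-1} \gamma K_{r,\ell}(x-y)$.
\end{proof}

For the second term, we need to exclude strong vortices which are too close to the origin. Define the set and the event
\begin{equation*}
S_\ell = \big\{ (y,\gamma) : \ |\gamma| > \ell^2, \ |y|^2 < |\gamma| \big\}, \qquad \mc G_\ell = \{ \Pi(S_\ell) = 0 \}.
\end{equation*}
Note that $\mc G_\ell \subset \mc G_s$ whenever $\ell \leq s$.

\begin{lemma}\label{l:long}
For $1 \leq \ell \leq R$, we have
\begin{equation*}
\E \Big[ \one_{\mc G_\ell} \sup_{B_{2\ell}} |\nabla K_{\ell,R} * \omega| \Big] \leq C \eta(\ell).
\end{equation*}
\end{lemma}

\begin{proof}
On $\mc G_\ell$, the field $K_{\ell,R} * \omega$ coincides with
\begin{equation*}
w(x) = \int_{S_\ell^c} \gamma K_{\ell,R}(x-y) \dd\Pi(y,\gamma).
\end{equation*}
Let $|x| \leq 2\ell$ and $k \in \{1,2,3\}$. By \eqref{eq:kernel}, the variance of $\ell^{k-1} \nabla^k w(x)$ is at most
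\begin{equation*}
C \int_{S_\ell^c} \frac{\gamma^2}{(\ell + |y|)^4} \dd\lambda \leq C \int \min\Big( \frac{\gamma^2}{\ell^2}, |\gamma| \Big) \dd\nu \leq C \epsilon(\ell).
\end{equation*}
Since $\nabla^k K_{\ell,R}$ has zero integral, the mean of $\nabla^k w(x)$ is the opposite of the corresponding integral over $S_\ell$. For $s = |\gamma|^{1/2} > \ell$, the divergence theorem gives
\begin{equation*}
\Big| \int_{B_s} \nabla^k K_{\ell,R}(x-y) \dd y \Big| \leq C s (\ell + s)^{-k} \leq C \ell^{1-k}.
\end{equation*}
Therefore the mean of $\ell^{k-1} \nabla^k w(x)$ is bounded by $C \int_{|\gamma| > \ell^2} |\gamma| \dd\nu \leq C\epsilon(\ell)$. We have proved that $\E |\ell^{k-1} \nabla^k w(x)|^2 \leq C \eta(\ell)^2$. The rescaled embedding $H^2(B_{2\ell}) \subset L^\infty(B_{2\ell})$, applied to $\nabla w$, ends the proof.
\end{proof}

The two lemmas and \eqref{eq:split} imply that, for $r \leq 1 \leq \ell \leq R$,
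\begin{equation}\label{eq:velocity}
\sup_{|x| \leq 2\ell} \E \big[ \one_{\mc G_\ell} |u_{r,R}[\Pi](x)| \big] \leq C \ell \, \eta(\ell).
\end{equation}
We also need to compare two truncations.

\begin{lemma}\label{l:cauchy}
For each $\ell \geq 1$, there is a sequence $\delta_\ell(m) \to 0$ such that, if $\ell \leq m \leq R$ and $r \leq 1/m$,
\begin{equation*}
\sup_{|x| \leq \ell} \E \Big[ \one_{\mc G_\ell} \big| u_{r,R}[\Pi](x) - u_m[\Pi](x) \big| \Big] \leq \delta_\ell(m).
\end{equation*}
\end{lemma}

\begin{proof}
The difference is the sum of $u_{m,R}$, of $u_{r,1/m}$, and of the contribution of the vortices with $|\gamma| \leq 1/m$ to $u_{1/m,m}$. Since $\mc G_\ell \subset \mc G_m$, Lemma \ref{l:long} bounds the first part by $C \ell \, \eta(m)$.

The other two parts are Poisson sums of functions with zero integral. With $k(y) = |y|^{-1} \one_{|y| \leq 2}$ and $k_m = k \one_{B_{2/m}}$, these functions are bounded respectively by
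\begin{equation*}
|\gamma| \big( k_m(x-y) + k_m(y) \big) \quad \text{and} \quad C_\ell |\gamma| \one_{|\gamma| \leq 1/m} \big( k(x-y) + k(y) + (1+|y|)^{-2} \big).
\end{equation*}
We have $\theta(s+t) \leq 4\theta(s) + 4\theta(t)$, and $\theta(|\gamma| k)$ is $\lambda$-integrable by \eqref{eq:theta}. By dominated convergence, the two integrals $I$ of Lemma \ref{l:L1} tend to zero as $m \to +\infty$, uniformly in $x$ and in the other parameters.
\end{proof}

\section{Periodic Approximations}\label{s:approx}

In this Section, we introduce finite systems which preserve the Poisson law exactly, and we bound their trajectories independently of the approximation.

\subsection{Two Invariance Properties}

Fix parameters $p = (r,R,\gamma_-,\gamma_+)$ with $0 < r \leq 1 \leq R$ and $0 < \gamma_- < \gamma_+ \leq R^2$. From a Poisson process with intensity $\lambda$, keep the vortices which lie in $[-5R,5R[^2$ and satisfy $\gamma_- < |\gamma| \leq \gamma_+$. Repeat them periodically, and let all of them move according to
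\begin{equation}\label{eq:approx}
\dot x_i = u_{r,R}[\Pi^p_t](x_i),
\end{equation}
where $\Pi^p_t$ is the periodic configuration at time $t$. This is a smooth differential equation on a finite power of the torus $\R^2/(10R\,\mathbb Z)^2$, so it has a global flow. We write $\omega_t$ for the vorticity of $\Pi^p_t$ and $\mc G_\ell(t)$ for the event $\Pi^p_t(S_\ell) = 0$.

\begin{lemma}\label{l:invariance}
The process $\Pi^p_t$ is stationary, and its restriction to $B_{5R}$ is at each time Poisson with intensity $\lambda'$. In addition, for $A \subset B_{5R} \times \R$, $1 \leq \ell \leq R$ and $t \in \R$,
\begin{equation}\label{eq:tagged}
\E \sum_{(x_i(0),\gamma_i) \in A} \big| K_{r,\ell} * \omega_t (x_i(t)) \big| \leq C \lambda(A) \, \ell \, \eta(\ell).
\end{equation}
\end{lemma}

\begin{proof}
Given the number of vortices on the torus and their strengths, the initial positions are independent and uniform. The righthand side of \eqref{eq:approx} is divergence-free as a function of $x_i$. This includes the term $-\gamma_i K_{r,R}(-x_i)$ which comes from the frame. The first assertion follows from Liouville's theorem.

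For the second one, the Mecke formula reduces us to a Poisson configuration on the torus to which one vortex $(x_0,\gamma_0)$ has been added. The positions $y_j = x_j - x_0$ of the others solve
\begin{equation*}
\dot y_j = \gamma_0 K_{r,R}(y_j) + \sum_{k \neq 0} \gamma_k \big( K_{r,R}(y_j - y_k) - K_{r,R}(-y_k) \big),
\end{equation*}
with periodized kernels. This system is autonomous and again divergence-free. Hence the configuration seen from $x_0(t)$ is Poisson at every time, and Lemma \ref{l:short} applies to it.
\end{proof}

The velocity in $B_{2R}$ only involves vortices in $B_{4R}$. The estimates of Section \ref{s:prelim} therefore apply to $\Pi^p_t$ at all the points we consider below, and a vortex in $B_{2R}$ does not feel the periodic copies of the vortices in $B_{2R}$.

\subsection{Estimates on the Trajectories}

We first show that strong vortices stay away from the origin. A vortex of strength $\gamma$ must cross a circle of radius $|\gamma|^{1/2}$ to enter $S_\ell$. Until the first such crossing, its mean speed near this circle is $O(|\gamma|^{1/2})$. The flux into $S_\ell$ is thus controlled by the first moment of $\nu$.

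\begin{prop}\label{p:strong}
For $\ell \geq 1$ and $T > 0$, the probability that $\mc G_\ell(t)$ fails for some $|t| \leq T$ is at most $C(1+T)\epsilon(\ell)$.
\end{prop}

\begin{proof}
We treat positive times, the other case being identical. Set
\begin{equation*}
N_t = \sum_{|\gamma_i| > \ell^2} \chi\big( x_i(t)/|\gamma_i|^{1/2} \big),
\end{equation*}
and let $\tau$ be the first time $t \geq 0$ at which $N_t \geq 1$. The event $\mc G_\ell(t)$ holds for $0 \leq t < \tau$. By the Markov inequality and stationarity,
\begin{equation*}
\P(\tau \leq T) \leq \E N_0 + T \, \E\big[ \one_{\mc G_\ell(0)} |\dot N_0| \big].
\end{equation*}
The first term is at most $4\pi\epsilon(\ell)$.

For the second one, consider a vortex $(y,\gamma)$ with $s = |\gamma|^{1/2} \in \, ]\ell,R]$ and $|y| \leq 2s$. Its velocity is the sum of $\gamma K_{r,R}(y)$ and of the field of the other vortices. The former is orthogonal to $y$ and does not contribute to $\dot N_0$. On $\mc G_\ell(0)$, the other vortices form a configuration in $\mc G_\ell \subset \mc G_s$. The Mecke formula and \eqref{eq:velocity}, used at scale $s$, give
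\begin{equation*}
\E\big[ \one_{\mc G_\ell(0)} |\dot N_0| \big] \leq C \int_{|\gamma| > \ell^2} \int_{|y| \leq 2s} \frac{1}{s} \, s \, \eta(s) \dd y \dd\nu \leq C \eta(1) \epsilon(\ell). \qedhere
\end{equation*}
\end{proof}

Now fix $T > 0$ and a set $A = B_\rho \times J_k$, so that $\lambda(A) < +\infty$. We write $i \in A$ when $(x_i(0),\gamma_i) \in A$. For $\max(1,2\rho) \leq \ell \leq R$, let $\mc H_\ell$ be the event that, for all $|t| \leq T$, $\mc G_\ell(t)$ holds and $x_i(t) \in B_\ell$ for every $i \in A$.

\begin{prop}\label{p:paths}
The following estimates hold uniformly with respect to $p$.
\begin{enumerate}[(i)]
\item We have $\P(\mc H_\ell^c) \leq C (1+T)(1 + \lambda(A)) \, \eta(\ell)$.
\item Let $0 < \delta \leq 1$. The probability that $\mc H_\ell$ holds and that, for some $|t| \leq T$, a vortex $i \in A$ is within distance $\delta$ of the origin or of another vortex $j \in A$ is at most $C(A,\ell,T)\,\delta$.
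\item There is a sequence $\delta'(m) \to 0$, depending on $A$, $\ell$ and $T$, such that for $\max(k,\ell) \leq m \leq R$ and $r \leq 1/m$,
\begin{equation*}
\E \Big[ \one_{\mc H_\ell} \sum_{i \in A} \int_{-T}^T \big| \dot x_i - u_m[\Pi^p_t](x_i) \big| \dd t \Big] \leq \delta'(m).
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
As long as $x_i \in B_\ell$, the decomposition \eqref{eq:split} gives
\begin{equation*}
|\dot x_i| \leq |K_{r,\ell} * \omega_t(x_i)| + |K_{r,\ell} * \omega_t(0)| + \ell \sup_{B_\ell} |\nabla K_{\ell,R} * \omega_t|.
\end{equation*}
Suppose that $\mc G_\ell(t)$ holds for all $|t| \leq T$ and that some $i \in A$ leaves $B_\ell$. Then
\begin{equation*}
\frac{\ell}{2} \leq \int_{-T}^T \Big\{ \sum_{i \in A} |K_{r,\ell} * \omega_t(x_i)| + |K_{r,\ell} * \omega_t(0)| + \ell \, \one_{\mc G_\ell(t)} \sup_{B_\ell} |\nabla K_{\ell,R} * \omega_t| \Big\} \dd t.
\end{equation*}
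By \eqref{eq:tagged} and Lemmas \ref{l:short} and \ref{l:long}, the expectation of the righthand side is at most $CT(1 + \lambda(A)) \ell \eta(\ell)$. The Markov inequality and Proposition \ref{p:strong} yield \textit{(i)}.

\medskip

For \textit{(ii)}, we use the cancellation which also underlies \cite{DP}. The contribution of the vortices $i$ and $j$ to $\dot x_i - \dot x_j$ is $(\gamma_i + \gamma_j) K_{r,R}(x_i - x_j)$, and it does not change their distance. Let $M_t$ be the sum of $\chi((x_i(t) - x_j(t))/\delta)$ over distinct $i,j \in A$. On $\mc H_\ell$,
\begin{equation*}
|\dot M_t| \leq \frac{C}{\delta} \one_{\mc G_\ell(t)} \sum_{i \neq j} \one_{|x_i - x_j| \leq 2\delta} \big( |u^{ij}(x_i)| + |u^{ij}(x_j)| \big).
\end{equation*}
Here the sum runs over all vortices which are in $B_\ell \times J_k$ at time $t$, and $u^{ij}$ is the field $u_{r,R}$ of the remaining ones. The righthand side is a function of $\Pi^p_t$ alone. By the Mecke formula for pairs and \eqref{eq:velocity}, its expectation is at most $C \delta \ell^3 \nu(J_k)^2$. Since $\E M_0 \leq C(A)\delta^2$, the probability that $\mc H_\ell$ holds and $M_t$ reaches $1$ is $O(\delta)$. The distance to the origin is treated in the same way with $\sum_{i \in A} \chi(x_i/\delta)$, because the term $\gamma_i K_{r,R}(x_i)$ does not change $|x_i|$.

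\medskip

In \textit{(iii)}, we again enlarge the sum to all vortices which are in $B_\ell \times J_k$ at time $t$. Stationarity, the Mecke formula and Lemma \ref{l:cauchy} bound the expectation by
\begin{equation*}
2T \int_{B_\ell \times J_k} \Big( \delta_\ell(m) + \frac{|\gamma|}{|y|} \one_{|y| \leq 2/m} \Big) \dd\lambda(y,\gamma).
\end{equation*}
The second summand accounts for the action of the vortex on the frame. As $\int_{J_k} |\gamma| \dd\nu$ is finite, this quantity tends to zero.
\end{proof}

\section{Proof of the Main Result}

We prove that \textit{(iii)} implies \textit{(ii)}, that \textit{(ii)} implies \textit{(i)}, and finally that \textit{(i)} implies \textit{(iii)}.

\subsection{Necessity of the Condition}

Suppose that a Poisson flow exists. Along a subsequence of the integers $m$, the vectors $u_m[\Pi_t](x_i(t))$ converge for all $i$, almost surely and for almost every $t \in [0,1]$. By Fubini's theorem, we may fix a time $t$ for which this holds almost surely. Since $\Pi_t$ is Poisson, the Mecke formula shows that $u_m[\Pi](x) + \gamma K_{1/m,m}(x)$ converges almost surely along the subsequence, for $\lambda$-almost every $(x,\gamma)$. This gives \textit{(ii)}.

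\medskip

Now assume \textit{(ii)}, and write $u_m[\Pi](x) = \int f_m \dd\Pi$. By tightness, there is a $\xi_0 > 0$ such that, along the subsequence, the characteristic functions have modulus at least $1/2$ for $|\xi| \leq \xi_0$. In other words,
\begin{equation*}
\int \big( 1 - \cos(\xi \cdot f_m) \big) \dd\lambda \leq \log 2 \qquad \text{for } |\xi| \leq \xi_0.
\end{equation*}
Averaging over $\xi$ shows that $\int \min(1,|f_m|^2) \dd\lambda$ is bounded. The $f_m$ converge almost everywhere to $f = \gamma(K(x-y) - K(-y))$, so Fatou's lemma gives
\begin{equation*}
\int \min(1,|f|^2) \dd\lambda < +\infty, \qquad \text{with } |f| = \frac{|\gamma| \, |x|}{|x-y| \, |y|}.
\end{equation*}
For $|y| \leq |x|$, we have $|f| \geq |\gamma|/(2|y|)$. When $\gamma$ is small, the region $|\gamma| \leq |y| \leq |x|$ thus contributes at least $\frac{\pi}{2} \gamma^2 \log(|x|/|\gamma|)$ to the integral in $y$. When $\gamma$ is large, we have $|f| \geq 1$ on the region $|x|^2 \leq |y|^2 \leq |\gamma||x|/2$, whose area is comparable to $|\gamma|$. Condition \eqref{eq:cond} follows.

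\subsection{Passage to the Limit}

The next proposition completes the proof of Theorem \ref{t:main}. We allow random parameters in view of Section \ref{s:stable}.

\begin{prop}\label{p:limit}
Assume \eqref{eq:cond}. Let $p_n$ be parameters as in Section \ref{s:approx}, possibly random but independent of $\Pi$, which converge uniformly to $(0,+\infty,0,+\infty)$. Then, along a subsequence, the finite dimensional distributions of $(\Pi^{p_n}_t)_{t \in \R}$ converge to those of a Poisson flow.
\end{prop}

\begin{proof}
Enumerate the points of $\Pi$ measurably. Let $x_i^n(t) \in \R^2$ be the path of the vortex $i$ in the $n$-th approximation, taken constant if this vortex has not been kept. Write $\Pi^n_t = \Pi^{p_n}_t$. Each fixed label $i$ belongs to $A = B_\rho \times J_k$ with probability close to one when $\rho$ and $k$ are large. Proposition \ref{p:paths} therefore applies to it, conditionally on $p_n$.

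\medskip

We start with tightness. Define
\begin{equation*}
y^n_{i,m}(t) = x_i^n(t) - \int_0^t u_m[\Pi^n_s](x_i^n(s)) \dd s,
\end{equation*}
and let ${\rm TV}$ denote the total variation on $[-T,T]$. Points \textit{(i)} and \textit{(iii)} of Proposition \ref{p:paths} show that $\sup_{|t| \leq T} |x_i^n(t)|$ is tight and that, for all $\delta > 0$,
\begin{equation}\label{eq:TV}
\lim_{m \to +\infty} \limsup_{n \to +\infty} \P\big( {\rm TV}(y^n_{i,m}) > \delta \big) = 0.
\end{equation}
On the other hand, for fixed $m$ and $\ell$,
\begin{equation}\label{eq:UI}
\sup_{B_\ell} \big| u_m[\Pi^n_s] \big| \leq 2m \int_{B_{\ell + 2m} \times J_m} |\gamma| \dd\Pi^n_s.
\end{equation}
For large $n$, the righthand side is stochastically dominated by the same expression for $\Pi$, which is integrable. It is therefore uniformly integrable with respect to $s$ and $n$, so its primitives in time are equicontinuous in probability. Together with \eqref{eq:TV}, this proves that $(x_i^n)_n$ is tight in $C^0(\R;\R^2)$.

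We extract a subsequence and apply the Skorokhod representation theorem to the family made of $p_n$, of all the paths and strengths, of the integers $\min\{ k : \gamma_i \in J_k \}$, and of the finite sets of labels which start in $B_\ell \times J_k$, for integer $\ell$ and $k$. We may then assume that all of these converge almost surely, the discrete ones being eventually constant. Let $(x_i(t),\gamma_i)$ be the limits and $\Pi_t$ the corresponding configuration. Point \textit{(ii)} of Proposition \ref{p:paths}, with $\delta \to 0$ and then $\ell \to +\infty$, shows that the limit paths never meet each other or the origin.

\medskip

Next, we check that no vortex comes in from infinity. Fix $t$, $\rho$ and $k$. By stationarity, we can apply point \textit{(i)} of Proposition \ref{p:paths} with $t$ as the initial time. Hence, except on an event of probability $O(\eta(\ell))$, every vortex of $\Pi^n_t$ in $B_\rho \times J_k$ was in $B_\ell$ at time $0$. In particular, it is one of the labeled vortices and not a periodic copy. By Fatou's lemma, $\Pi_t$ has the same property.

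Up to an event of small probability, the restrictions of $\Pi^n_t$ and $\Pi_t$ to $B_\rho \times J_k$ thus involve a fixed finite set of labels. It follows that $\Pi^n_t \to \Pi_t$ vaguely, in probability, and Lemma \ref{l:invariance} gives property (b) of Definition \ref{d:flow}. It also follows that
\begin{equation*}
u_m[\Pi^n_t](x^n_i(t)) \longrightarrow u_m[\Pi_t](x_i(t)) \qquad \text{in probability, for each } t.
\end{equation*}

Finally, we pass to the limit in the equation. By the last convergence and the uniform integrability in \eqref{eq:UI}, the functions $y^n_{i,m}$ converge in probability, uniformly on $[-T,T]$, to
\begin{equation*}
y_{i,m}(t) = x_i(t) - \int_0^t u_m[\Pi_s](x_i(s)) \dd s.
\end{equation*}
The total variation is lower semicontinuous, so \eqref{eq:TV} shows that ${\rm TV}(y_{i,m}) \to 0$ in probability. Hence $x_i$ is almost surely a limit in total variation of absolutely continuous functions. It is absolutely continuous, and the convergence of ${\rm TV}(y_{i,m})$ is exactly property (c).
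\end{proof}

\section{Application to Self-Similar Flows}\label{s:stable}

Consider the stable measures
\begin{equation}\label{eq:stable}
\nu = \big( c_+ \one_{\gamma > 0} + c_- \one_{\gamma < 0} \big) \frac{{\rm d}\gamma}{|\gamma|^{1+\alpha}}, \qquad 0 < \alpha < 2,
\end{equation}
where $c_\pm \geq 0$ are not both zero. Condition \eqref{eq:cond} holds exactly when $\alpha > 1$. In that range the vortices are dense, and their strengths are not absolutely summable in any open set. Set $\beta = 2/\alpha - 1$ and, for $a > 0$, define the dilation
\begin{equation*}
\mc T_a : \big( x_i(t), \gamma_i \big) \longmapsto \big( a \, x_i(a^{\beta - 1} t), \ a^{1+\beta} \gamma_i \big).
\end{equation*}
It multiplies lengths by $a$ and velocities by $a^\beta$.

\begin{cor}
Let $\nu$ be given by \eqref{eq:stable}. A Poisson flow exists if and only if $1 < \alpha < 2$. In that case, it can be chosen so that the law of $(\Pi_t)_{t \in \R}$ is invariant under every $\mc T_a$.
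\end{cor}

\begin{rmk}
Every exponent $\beta \in \, ]0,1[$ is obtained in this way. The value $\alpha = 3/2$ gives the Kolmogorov exponent $\beta = 1/3$, for which lengths scale like $t^{3/2}$.
\end{rmk}

\begin{proof}
The first assertion is Theorem \ref{t:main}. For the second one, note that $\mc T_a$ preserves $\lambda$. It maps the approximation with parameters $(1/n,n,1/n,n)$, in law, to the one with parameters
\begin{equation*}
p_n(a) = \big( a/n, \ an, \ a^{1+\beta}/n, \ a^{1+\beta} n \big).
\end{equation*}
Take $\log a$ uniformly distributed in $[-\frac14 \log n, \frac14 \log n]$ and independent of $\Pi$. The parameters $p_n(a)$ fulfill the assumptions of Proposition \ref{p:limit}. For fixed $b > 0$, applying $\mc T_b$ amounts to a translation of $\log a$. This changes the law of the approximation by $O(1/\log n)$ in total variation. Any limit is therefore invariant under $\mc T_b$.
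\end{proof}

\section{Application to the Euler Equations}\label{s:Euler}

When the logarithmic condition in \eqref{eq:cond} fails, or when the vorticity has a Gaussian component, velocities cannot be evaluated at points. The vorticity equation still makes sense, thanks to the symmetrization of Delort \cite{De} and Schochet \cite{Sc}. We solve it by combining the limit argument of Proposition \ref{p:limit} with the point vortex approximation used by Flandoli \cite{Fl} for white noise.

\subsection{Weak Solutions with L\'evy Vorticity}

Let $D$ be a flat two-dimensional torus, a smooth bounded simply connected plane domain, or $\R^2$. Let $b \in \R$, $q \geq 0$, and let $\nu$ be a measure, possibly zero, with $\int \min(1,\gamma^2) \dd\nu < +\infty$. The \textsl{L\'evy noise} with characteristics $(b,q,\nu)$ is the random distribution $\omega$ such that
\begin{equation*}
\E \, e^{i \langle \omega, f \rangle} = \exp \int_D \Big\{ ibf - \frac{q}{2} f^2 + \int \big( e^{i\gamma f} - 1 - i\gamma f \one_{|\gamma| \leq 1} \big) \dd\nu \Big\} \dd x.
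\end{equation*}

We regularize the Biot-Savart law as follows. If $D \neq \R^2$, let $G(x,y)$ be the Green function, with singularity $\log|x-y|$ and Dirichlet conditions if there is a boundary. Let $g_m$ be the compactly supported radial function with $\nabla^\perp g_m(x) = K(x)\chi(mx)$. Take cut-offs $\zeta_m \in C^\infty_c(D;[0,1])$ which are eventually equal to $1$ on every compact set. For large $m$, the function
\begin{equation*}
G_m(x,y) = \zeta_m(x) \zeta_m(y) \big( G(x,y) - g_m(x-y) \big)
\end{equation*}
is smooth and symmetric, and we set $L_m = \nabla_x^\perp G_m$. If $D = \R^2$, we set
\begin{equation*}
L_m(x,y) = K_{1/m,m}(x-y) - K_{1,m}(-y),
\end{equation*}
so that the frame now follows the low frequency part of the velocity. In all cases, we define
\begin{equation*}
v_m[\omega](x) = \langle \omega, L_m(x,\cdot) \rangle, \qquad \mc N_m(\omega) = - {\rm div}\big( \omega \, v_m[\omega] \big).
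\end{equation*}

\begin{thm}\label{t:Euler}
Consider any characteristics $(b,q,\nu)$. If $D = \R^2$, assume in addition that $\int \gamma^2 \dd\nu < +\infty$. Then there is a stationary process $\omega \in C^0(\R;H^{-6}_{\rm loc}(D))$ such that
\begin{enumerate}[(i)]
\item each $\omega_t$ is a L\'evy noise with characteristics $(b,q,\nu)$,
\item for all $\phi \in C^\infty_c(D)$ and $T > 0$, the function $t \mapsto \langle \omega_t,\phi \rangle$ is almost surely absolutely continuous on $[-T,T]$, and
\begin{equation*}
\int_{-T}^T \Big| \frac{\rm d}{{\rm d}t} \langle \omega_t,\phi \rangle - \langle \mc N_m(\omega_t), \phi \rangle \Big| \dd t \longrightarrow 0 \qquad \text{in probability as } m \to +\infty.
\end{equation*}
\end{enumerate}
\end{thm}

\begin{rmk}
Unlike \eqref{eq:cond}, the finite variance assumption made here for the plane is not claimed to be optimal.
\end{rmk}

\subsection{Construction of the Solutions}

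\begin{proof}[Proof of Theorem \ref{t:Euler}]
Set $\nu_n = \nu|_{J_n} + qn^2 \delta_{1/n}$, and let $(x_i,\gamma_i)$ be Poisson on $D \times \R$ with intensity ${\rm d}x \otimes \nu_n$. If $D = \R^2$, restrict this process to $[-5n,5n[^2$ and repeat it periodically. Define
\begin{equation*}
\omega^n_t = \sum_i \gamma_i \delta_{x_i(t)} + b - \int_{|\gamma| \leq 1} \gamma \dd\nu_n, \qquad \dot x_i = v_n[\omega^n_t](x_i).
\end{equation*}
This system is smooth, and the vector field vanishes near the boundary if there is one. It is divergence-free: for $D \neq \R^2$, the self-interaction is $\frac12 \gamma_i \nabla^\perp [G_n(x,x)]$ evaluated at $x_i$. Hence $\omega^n$ is stationary. Since ${\rm div}\, v_n = 0$, it solves $\partial_t \omega^n = \mc N_n(\omega^n)$. The characteristic functional of $\omega^n_0$ converges to that of the L\'evy noise.

If $D \neq \R^2$, the event that all $|\gamma_i| \leq M$ does not depend on time. For $M \geq 1$, its probability is $\exp(-|D| \nu(|\gamma| > M))$, which tends to one, and conditioning on it amounts to truncating $\nu$. It is therefore enough to prove the tightness and the estimates in probability below when $\int \gamma^2 \dd\nu < +\infty$. Then the mean $\bar b$ of $\omega^n$ does not depend on $n$, and $\sigma_n^2 = \int \gamma^2 \dd\nu_n$ is bounded.

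\medskip

We first estimate the nonlinear term. We have $\langle \mc N_m(\omega),\phi \rangle = \langle \omega \otimes \omega, H_m \rangle$, where
\begin{equation*}
H_m(x,y) = \frac12 \Big( \nabla\phi(x) \cdot L_m(x,y) + \nabla\phi(y) \cdot L_m(y,x) \Big).
\end{equation*}
The singular part of $L_m$ is odd in $x - y$, so it appears with the factor $\nabla\phi(x) - \nabla\phi(y)$. If $D = \R^2$, the two terms of $L_m(x,y)$ cancel up to $O(|y|^{-2})$ for bounded $x$. Consequently, for $\phi$ supported in a fixed compact set and $m$ large,
\begin{equation*}
|H_m(x,y)| \leq C \| \phi \|_{C^2} (1+|x|)^{-2} (1+|y|)^{-2},
\end{equation*}
the weights being irrelevant when $D \neq \R^2$. The $H_m$ also converge at every point. They thus form a Cauchy sequence for the norm
\begin{equation*}
\| H \|_* = \| H \|_{L^2(D \times D)} + \int_D |H(x,x)| \dd x.
\end{equation*}

Let $H = H_n$ or $H = H_n - H_m$ with $m \leq n$, and let $\tilde\omega = \omega^n_t - \bar b$. Then $\langle \tilde\omega \otimes \tilde\omega, H \rangle$ is the sum of $\sum_i \gamma_i^2 H(x_i,x_i)$ and of a double compensated Poisson integral, whose second moment is $2\sigma_n^4 \| H \|_{L^2}^2$ (see \cite{LP}). If $D = \R^2$, constants do not affect $\mc N_m$, and $H$ is supported in one period cell for large $n$. Otherwise, the terms containing $\bar b$ are bounded in mean by $C \| H \|_{L^2}$. In all cases,
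\begin{equation*}
\E \big| \langle \omega^n_t \otimes \omega^n_t, H \rangle \big| \leq C \| H \|_*.
\end{equation*}
Fix $\zeta \in C^\infty_c(D)$. Apply this inequality with $\phi = \zeta e_k$, where $(e_k)$ is the Fourier basis of a torus containing the support of $\zeta$, and sum with the weights $(1+|k|)^{-5}$. Since $\| \zeta e_k \|_{C^2} \leq C(1+|k|)^2$, dominated convergence gives
\begin{equation}\label{eq:EulerCauchy}
\lim_{m \to +\infty} \limsup_{n \to +\infty} \E \int_{-T}^T \big\| \zeta \big( \partial_t \omega^n_t - \mc N_m(\omega^n_t) \big) \big\|_{H^{-5}} \dd t = 0.
\end{equation}

We turn to compactness. For fixed $m$, there is a cut-off $\zeta'$ such that $\| \zeta \mc N_m(\omega) \|_{H^{-5}} \leq C_m \| \zeta' \omega \|_{H^{-2}}^2$. The variables $\| \zeta' \omega^n_t \|^2_{H^{-2}}$ are uniformly integrable. Indeed, the vortices with $|\gamma| > 1$ give a square integrable contribution whose law is independent of $n$ for large $n$, and the compensated sum of the others has bounded fourth moments. With \eqref{eq:EulerCauchy}, we see that the $\zeta\omega^n$ are bounded and equicontinuous in $H^{-5}$, in probability. They are therefore tight in $C^0([-T,T];H^{-6})$.

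Any limit point $\omega$ of $(\omega^n)$ is stationary and satisfies \textit{(i)}. For fixed $m$, the map $\omega \mapsto \langle \mc N_m(\omega),\phi \rangle$ is continuous on $H^{-6}_{\rm loc}$. By \eqref{eq:EulerCauchy} and lower semicontinuity, the total variation on $[-T,T]$ of
\begin{equation*}
t \longmapsto \langle \omega_t,\phi \rangle - \int_0^t \langle \mc N_m(\omega_s),\phi \rangle \dd s
\end{equation*}
tends to zero in probability as $m \to +\infty$. As at the end of the proof of Proposition \ref{p:limit}, this gives \textit{(ii)}.
\end{proof}

\end{document}
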